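\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Md}{\operatorname{Mod}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

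\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\title[Lifting Gorenstein projectives to functor categories]{A criterion for lifting Gorenstein projective objects to functor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a small, locally bounded, Hom-finite category over a commutative ring $k$, and let $\cB$ be a $k$-linear abelian category with enough projectives. Kvamme constructed Gorenstein projective objects in $\cB^{\cC}$ from those in $\cB$, and gave two sufficient conditions for all of them to arise in this way. We give a necessary and sufficient condition: two subsets of $\Spec k$, one attached to $\cC$ and one to $\cB$, must be disjoint. We prove this when $k$ is regular and $\cB$ has exact coproducts, and when $k$ is noetherian of finite Krull dimension and $\cB$ is the module category of a finite $k$-algebra. For finitely generated modules over a tensor product of finite-dimensional algebras we obtain a criterion in the syzygy-finite case, and we show that in general no criterion can treat the two factors separately.
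\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gorenstein projective modules go back to Auslander and Bridger \cite{AB69} and to Enochs and Jenda \cite{EJ95}. They are defined by the existence of a doubly infinite resolution, so they are hard to recognize directly. When a category is built from simpler ones, one would therefore like to test for Gorenstein projectivity on the pieces.

\begin{Example}\label{Ex:intro}
Let $k$ be a field, let $\Lambda_1$ be a finite-dimensional $k$-algebra, let $\Lambda_2$ be a $k$-algebra, and write $D=\Hom_k(-,k)$. Consider the following statement about all $\Lambda_1\otimes_k\Lambda_2$-modules $M$:
\begin{equation}\label{Eq:tensor}
\begin{gathered}
M\text{ is Gorenstein projective if and only if}\\
{}_{\Lambda_1}M\text{ and }{}_{\Lambda_2}(D\Lambda_1\otimes_{\Lambda_1}M)\text{ are Gorenstein projective.}
\end{gathered}
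\end{equation}
It is true if one of the two algebras is Iwanaga-Gorenstein, but not in general \cite[Theorem 1.6 and Example 3.27]{Kva20}.
\end{Example}

Descriptions of this kind were found for quiver representations in \cite{EHS13,LZ13}, and for tensor products with a Gorenstein factor in \cite{HLXZ17,She16}. Kvamme \cite{Kva20} gave them a common framework. Let $k$ be a commutative ring, let $\cC$ be a small $k$-linear category which is locally bounded and Hom-finite, and let $\cB$ be a $k$-linear abelian category with enough projectives. The right $\cC$-modules
\[
E_c=\Hom_k(\cC(c,-),k),\qquad c\in\cC,
\]
define a Nakayama functor $\nu$ on the functor category $\cB^{\cC}$ by $(\nu F)(c)=E_c\otimes_{\cC}F$. It determines a class $\GP_P(\cB^{\cC})$ of Gorenstein $P$-projective objects, recalled in Subsection \ref{Sub:functor}. Writing $\GP$ for Gorenstein projective objects, put
\[
\GP(\GP_P(\cB^{\cC}))=\{F\in\GP_P(\cB^{\cC})\mid (\nu F)(c)\in\GP(\cB)\text{ for all }c\in\cC\}.
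\]
This is a subcategory of $\GP(\cB^{\cC})$ by \cite[Theorem 1.3]{Kva20}. We say that the pair $(\cC,\cB)$ has the \emphbf{lifting property} if
\[
\GP(\GP_P(\cB^{\cC}))=\GP(\cB^{\cC}).
\]
For $\cC=\Lambda_1$ and $\cB=\Lambda_2\text{-}\Md$ this is the statement \eqref{Eq:tensor}. By \cite[Theorem 1.4]{Kva20}, each of the following conditions implies the lifting property:
\begin{enumerate}[label=(K\arabic*)]
\item if $0\to F\to Q_0\to Q_1\to\cdots$ is exact in $\cB^{\cC}$ and all $Q_i$ are projective, then $F\in\GP_P(\cB^{\cC})$;
\item an object $B\in\cB$ is Gorenstein projective as soon as $\Ext^1_{\cB}(B,B')=0$ for all $B'$ of finite projective dimension.
\end{enumerate}

Our aim is to decide exactly when the lifting property holds. Call a complex $Y$ of projective objects of $\cB$ \emphbf{Hom-acyclic} if $\cB(Y,Q)$ is acyclic for every projective $Q$. We first determine the best possible hypothesis on $\cC$ alone and on $\cB$ alone.

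\begin{Theorem}[Theorem \ref{Thm:universal}]\label{Thm:I1}
Let $k$ be any commutative ring.
\begin{enumerate}
\item For fixed $\cC$, the pair $(\cC,\cB)$ has the lifting property for every $\cB$ if and only if $\pdim E_c<\infty$ for every $c\in\cC$.
\item For fixed $\cB$, the pair $(\cC,\cB)$ has the lifting property for every $\cC$ if and only if every Hom-acyclic complex in $\cB$ is acyclic.
\end{enumerate}
\end{Theorem}

The first condition is one-sided and needs no bound uniform in $c$. The second is implied by (K2), see Remark \ref{Rem:K2}. For a single pair, what matters is where in $\Spec k$ these two conditions fail. Let $\kappa(\fp)$ be the residue field at $\fp$. For $\cB$ with exact coproducts, put
\begin{align*}
Z(\cC)&=\{\fp\mid \pdim_{\kappa(\fp)\otimes_k\cC}(\kappa(\fp)\otimes_kE_c)=\infty\text{ for some }c\in\cC\},\\
S(\cB)&=\{\fp\mid \kappa(\fp)\Lotimes_kY\neq0\text{ for some Hom-acyclic complex $Y$ in }\cB\}.
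\end{align*}
For a $k$-algebra $\Lambda$, let $N(\Lambda)$ be the set of primes $\fp$ such that $\Lambda_{\fp}$ has infinite injective dimension as a right module over itself. The following is our main result.

\begin{Theorem}[Theorems \ref{Thm:regular} and \ref{Thm:noether}]\label{Thm:I2}
Let $k$ be noetherian, and assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k$ is regular and $\cB$ has exact coproducts;
\item $k$ has finite Krull dimension and $\cB=\Lambda\text{-}\Md$, where $\Lambda$ is a $k$-algebra which is finitely generated as a $k$-module.
\end{enumerate}
Then $(\cC,\cB)$ has the lifting property if and only if $Z(\cC)\cap S(\cB)=\emptyset$. In case \textup{(b)} this is also equivalent to $Z(\cC)\cap N(\Lambda)=\emptyset$.
\end{Theorem}

Case (a) also applies over an arbitrary ring $k$ when $\cC$ is defined over $\bZ$ or over a field, see Remark \ref{Rem:base}. The criterion gives the lifting property for pairs which satisfy neither (K1) nor (K2), see Example \ref{Ex:Z}. For finite-dimensional algebras it takes the following form.

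\begin{Theorem}[Corollary \ref{Cor:tensor}]\label{Thm:I3}
Let $\Lambda_1$ and $\Lambda_2$ be finite-dimensional algebras over a field. Then \eqref{Eq:tensor} holds for all modules if and only if $\Lambda_1$ has finite left self-injective dimension or $\Lambda_2$ has finite right self-injective dimension.
\end{Theorem}

It is natural to hope for a similar alternative without any assumption on coproducts, and in particular for finitely generated modules. This holds for a large class of algebras and is false in general. We say that a finite-dimensional algebra has \emphbf{property} (T) if all its acyclic complexes of finitely generated projective left modules are totally acyclic.

\begin{Theorem}[Theorems \ref{Thm:syzygy} and \ref{Thm:nogo}]\label{Thm:I4}
Let $k$ be a field.
\begin{enumerate}
\item Let $\Lambda_1$ and $\Lambda_2\op$ be syzygy-finite $k$-algebras, for instance monomial algebras. Then $(\Lambda_1,\Lambda_2\text{-}\md)$ has the lifting property if and only if $\Lambda_1$ or $\Lambda_2\op$ has property \textup{(T)}.
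\item For arbitrary finite-dimensional $k$-algebras, the lifting property of the pair $(\Lambda_1,\Lambda_2\text{-}\md)$ is not equivalent to any statement of the form ``$\Lambda_1$ satisfies $\mathsf P$ or $\Lambda_2$ satisfies $\mathsf Q$''.
\end{enumerate}
\end{Theorem}

We do not prove Theorem \ref{Thm:I2} for all noetherian $k$ and all $\cB$ with exact coproducts. In that generality we show that $Z(\cC)\cap S(\cB)=\emptyset$ is sufficient (Proposition \ref{Prop:sufficient}), and we do not know whether it is necessary.

Several ideas in the proofs come from earlier work. Iyengar and Krause \cite{IK06} compared acyclicity with total acyclicity by means of a dualizing complex and the compact objects of J\o rgensen \cite{Jor05}. Lemmas \ref{Lem:test} and \ref{Lem:separation} adapt their method. Christensen and Kato \cite{CK18} removed the dualizing complex for commutative rings. Zhang \cite{Zha26} tensored a particular acyclic complex with a particular Hom-acyclic complex to obtain a Gorenstein projective module which is not Gorenstein flat, and our proof of case (a) uses the same mechanism. That finitely generated and arbitrary Gorenstein projective modules can behave differently was shown by Kimura, Mifune, Otake and Takahashi \cite{KMOT26}, who found a finite-dimensional algebra for which only the former are all projective.

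The paper is organized as follows. In Section \ref{Sec:prelim} we express the lifting property in terms of complexes and study the sets $Z(\cC)$ and $S(\cB)$. In Section \ref{Sec:main} we prove Theorems \ref{Thm:I1} and \ref{Thm:I2}. Section \ref{Sec:tensor} treats tensor products of algebras and contains the proofs of Theorems \ref{Thm:I3} and \ref{Thm:I4}.

\subsection{Conventions}
Throughout, $k$, $\cC$ and $\cB$ are as above. Thus each $\cC(c,d)$ is a finitely generated projective $k$-module, and for each $c$ there are only finitely many $d$ with $\cC(c,d)\neq0$ or $\cC(d,c)\neq0$. We write $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Left $\cC$-modules are covariant functors and right $\cC$-modules are contravariant functors. The categories of all left modules and of finitely generated left modules over $\Lambda$ are $\Lambda\text{-}\Md$ and $\Lambda\text{-}\md$. For a complex $U$ of finitely generated projective modules over a ring or a small category, $U^*$ is the dual complex of projective modules on the other side. Complexes are indexed homologically, and tensor products of complexes are totalized by coproducts. To say that $\cB$ has exact coproducts means that all small coproducts exist and are exact. Numbered references to \cite{Kva20} are to the arXiv version.

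\section{Preliminaries}\label{Sec:prelim}

\subsection{Hom-acyclic complexes}
A Hom-acyclic complex always consists of projective objects. A complex is \emphbf{totally acyclic} if it is acyclic and Hom-acyclic, and the \emphbf{Gorenstein projective} objects are the cycle objects of such complexes. If $Y$ is Hom-acyclic, then induction shows that $\cB(Y,B')$ is acyclic for every $B'$ of finite projective dimension.

\begin{Remark}\label{Rem:K2}
Condition (K2) implies that every Hom-acyclic complex $Y$ is acyclic. Indeed, put $C=\Coker(Y_{n+1}\to Y_n)$. Since $\Ext^1_{\cB}(C,B')$ embeds in $H^{n+1}\cB(Y,B')$, condition (K2) shows that $C$ is Gorenstein projective. So there is a monomorphism $C\to Q$ with $Q$ projective. It factors through $C\to Y_{n-1}$ because $\cB(Y,Q)$ is acyclic. Hence $C\to Y_{n-1}$ is a monomorphism, that is, $H_n(Y)=0$.
\end{Remark}

\subsection{Functor categories}\label{Sub:functor}
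We use the following facts from \cite[Subsections 2.3 and 4.1, Lemma 3.8]{Kva20}. For a finitely presented right $\cC$-module $M$ there is a functor $M\otimes_{\cC}-\colon\cB^{\cC}\to\cB$. It is right exact in $M$, and $\cC(-,c)\otimes_{\cC}F=F(c)$. For a family $Q=(Q_c)_{c\in\cC}$ in $\cB$ put $i_!Q=\bigoplus_c\cC(c,-)\otimes Q_c$. This sum is finite at each object of $\cC$. We have
\begin{equation}\label{Eq:adj}
M\otimes_{\cC}i_!Q\cong\bigoplus_cM(c)\otimes Q_c,\qquad
\cB^{\cC}(F,i_!Q)\cong\prod_c\cB(E_c\otimes_{\cC}F,Q_c).
\end{equation}
The category $\cB^{\cC}$ has enough projectives, and they are the summands of the objects $i_!Q$ with all $Q_c$ projective. Summands of arbitrary objects $i_!Q$ are called $P$-projective. The class $\GP_P(\cB^{\cC})$ consists of the cycle objects of those acyclic complexes of $P$-projectives which remain acyclic under $\nu$.

\begin{Definition}
A \emphbf{lattice} is a right $\cC$-module $M$ such that every $M(c)$ is a finitely generated projective $k$-module and only finitely many $M(c)$ are nonzero.
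\end{Definition}

The modules $\cC(-,c)$ and $E_c$ are lattices. A short exact sequence of lattices splits over $k$ at each object, and the kernel of an epimorphism of lattices is a lattice. So every lattice has a resolution by finite sums of representable modules in which all syzygies are lattices. Let $T$ be a complex of projectives in $\cB^{\cC}$. By \eqref{Eq:adj}, the assignment $M\mapsto M\otimes_{\cC}T$ sends lattices to complexes of projectives in $\cB$, and it preserves short exact sequences of lattices.

\begin{Proposition}\label{Prop:reform}
The following hold.
\begin{enumerate}
\item A complex $T$ of projectives in $\cB^{\cC}$ is totally acyclic if and only if $T(d)$ is acyclic and $E_d\otimes_{\cC}T$ is Hom-acyclic for every $d\in\cC$.
\item The pair $(\cC,\cB)$ has the lifting property if and only if $E_c\otimes_{\cC}T$ is acyclic for every totally acyclic complex $T$ and every $c\in\cC$.
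\end{enumerate}
\end{Proposition}

\begin{proof}
Part (1) follows from \eqref{Eq:adj}. By \cite[Proposition 3.19]{Kva20}, the lifting property is equivalent to the inclusion $\GP(\cB^{\cC})\subset\GP_P(\cB^{\cC})$. If $\nu T$ is acyclic for all totally acyclic $T$, then this inclusion holds by definition. Conversely, if it holds, then $L_1\nu$ vanishes on the cycle objects of such a $T$ by \cite[Theorem 2.14]{Kva20}, and so $\nu T$ is acyclic.
\end{proof}

\begin{Remark}\label{Rem:base}
Let $k\to k'$ be a homomorphism of commutative rings, let $\cB$ be $k'$-linear, and put $\cC'=k'\otimes\cC$. Then $\cB^{\cC}=\cB^{\cC'}$, and the two Nakayama functors agree. Hence $(\cC,\cB)$ has the lifting property over $k$ if and only if $(\cC',\cB)$ has it over $k'$. This extends Theorem \ref{Thm:I2} in two directions. Case (a) applies to any category obtained by base change from a regular ring. Case (b) applies to any $\Lambda$ which is finite over some commutative noetherian $k$-algebra of finite Krull dimension.
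\end{Remark}

\subsection{Loci in the spectrum}
We start with $Z(\cC)$. For related fibrewise criteria over noetherian rings, see \cite{GIK23}.

\begin{Lemma}\label{Lem:ideal}
For every lattice $M$ there is an ideal $\fa\subset k$ with the following properties:
\begin{enumerate}
\item $\fa=k$ if and only if $\pdim M<\infty$;
\item a prime $\fp$ contains $\fa$ if and only if $\kappa(\fp)\otimes M$ has infinite projective dimension over $\kappa(\fp)\otimes\cC$;
\item $\fa$ annihilates the homology of $M\otimes_{\cC}T$ for every acyclic complex $T$ of projectives in $\cB^{\cC}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U\to M$ be a resolution by finite sums of representables, with syzygies $M_0=M,M_1,\dots$. Let $\fa_n$ be the annihilator of the class $\xi_n$ of the extension $0\to M_{n+1}\to U_n\to M_n\to0$. Then $r\in\fa_n$ if and only if multiplication by $r$ on $M_n$ factors through $U_n\to M_n$. Such an $r$ annihilates $\Ext^2(M_n,-)\cong\Ext^1(M_{n+1},-)$, so $\fa_n\subset\fa_{n+1}$. Put $\fa=\bigcup_n\fa_n$. Then (1) is clear.

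For (2), write a bar for $\kappa(\fp)\otimes-$. The complex $\bar U$ is a projective resolution of $\bar M$ with syzygies $\bar M_n$. If $\fa_n\not\subset\fp$, then $\bar M_n$ is a summand of $\bar U_n$, and hence projective. Conversely, suppose $\bar M_n$ is projective. The complex $L=\Hom_{\cC}(U,M_{n+1})$ consists of finitely generated projective $k$-modules, and
\[
H^{n+1}(L)\cong\Ext^1(M_n,M_{n+1}),\qquad H^{n+1}(\bar L)\cong\Ext^1(\bar M_n,\bar M_{n+1})=0.
\]
Over a local ring, a complex of finitely generated free modules is exact in every degree in which its reduction to the residue field is exact. So $H^{n+1}(L)_{\fp}=0$, and $\xi_n$ is annihilated by an element outside $\fp$.

For (3), each $U_n\otimes_{\cC}T$ is a finite sum of complexes $T(d)$, and is therefore acyclic. This gives isomorphisms $H_i(M\otimes_{\cC}T)\cong H_{i-n}(M_n\otimes_{\cC}T)$. An element of $\fa_n$ acts on $M_n\otimes_{\cC}T$ by a map which factors through $U_n\otimes_{\cC}T$, so it annihilates this homology.
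\end{proof}

Let $\fa_c$ be the ideal obtained for $M=E_c$, and let $Z_c=V(\fa_c)$ be the closed set it defines. Then $Z(\cC)=\bigcup_cZ_c$.

Now assume that $\cB$ has exact coproducts. For a complex $V$ of projective $k$-modules and a complex $Y$ in $\cB$ we can form the complex $V\otimes Y$ in $\cB$. The functor $-\otimes Y$ is exact on homotopy categories and preserves coproducts. Let $\cK$ be the localizing subcategory generated by $k$ in the homotopy category of projective $k$-modules. It consists of the K-projective complexes and is equivalent to the derived category of $k$. It contains a projective resolution $F_{\fp}$ of $\kappa(\fp)$, and $\kappa(\fp)\Lotimes Y$ means $F_{\fp}\otimes Y$.

\begin{Lemma}\label{Lem:support}
Assume $k$ is noetherian and $\cB$ has exact coproducts. Let $V\in\cK$, and let $Y$ be a complex in $\cB$.
\begin{enumerate}
\item If $Y$ is acyclic, then so is $V\otimes Y$. If $Y$ is Hom-acyclic, then so is $V\otimes Y$.
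\item The complex $V\otimes Y$ is acyclic if and only if $F_{\fp}\otimes Y$ is acyclic for every $\fp$ such that $\kappa(\fp)\otimes V$ is not acyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
Acyclic complexes and Hom-acyclic complexes are both closed under shifts, cones, summands and coproducts. Hence the complexes $V$ for which $V\otimes Y$ has one of these properties form a localizing subcategory of $\cK$. This gives (1). By Neeman's classification \cite[Theorem 2.8]{Nee92a}, $V$ generates the same localizing subcategory as the $F_{\fp}$ with $\kappa(\fp)\otimes V$ not acyclic. This gives (2).
\end{proof}

\section{Criteria for the lifting property}\label{Sec:main}

\subsection{Sufficient conditions}

\begin{Proposition}\label{Prop:sufficient}
The pair $(\cC,\cB)$ has the lifting property in each of the following cases:
\begin{enumerate}
\item $\pdim E_c<\infty$ for all $c\in\cC$;
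\item every Hom-acyclic complex in $\cB$ is acyclic;
\item $k$ is noetherian, $\cB$ has exact coproducts, and $Z(\cC)\cap S(\cB)=\emptyset$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $T$ be totally acyclic and put $Y=E_c\otimes_{\cC}T$. By Proposition \ref{Prop:reform}, $Y$ is Hom-acyclic and we must show that it is acyclic. This is immediate in case (2), and it follows from Lemma \ref{Lem:ideal} in case (1).

In case (3), Lemma \ref{Lem:support} with $V=k$ reduces us to showing that $F_{\fp}\otimes Y$ is acyclic for every $\fp$. If $\fp\notin S(\cB)$, this holds by definition. Otherwise $\fp\notin Z_c$, and we can choose $r\in\fa_c\setminus\fp$. The complex $F_{\fp}\otimes T$ consists of projectives and is acyclic by Lemma \ref{Lem:support}. So Lemma \ref{Lem:ideal} shows that $r$ annihilates the homology of
\[
E_c\otimes_{\cC}(F_{\fp}\otimes T)\cong F_{\fp}\otimes Y.
\]
But $r$ acts on $F_{\fp}$ as a homotopy equivalence. Hence this homology is zero.
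\end{proof}

\subsection{Regular base rings}
For the converse we need to construct totally acyclic complexes. The next lemma provides the part which comes from $\cC$.

\begin{Lemma}\label{Lem:test}
For each $c\in\cC$ there is an acyclic complex $X$ of projective left $\cC$-modules such that $\kappa(\fp)\otimes(E_c\otimes_{\cC}X)$ is not acyclic for any $\fp\in Z_c$. If $k$ is a field, then $X$ can be chosen with countably generated terms.
\end{Lemma}

\begin{proof}
Put $E=E_c$, and let $U\to E$ be a resolution by finite sums of representables. Choose a semi-free resolution $\pi\colon R\to U^*$. Thus $\pi$ is a quasi-isomorphism, and $R$ is obtained by adjoining representable modules in countably many stages, with the boundary of each new generator lying in the previous stage. Over a field, countably many generators suffice at each stage. The complex $R$ is the directed union of the subcomplexes $R'$ that are freely generated by finite sets of these generators. Let $X$ be the cone of $\pi$.

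Fix $\fp$, write a bar for $\kappa(\fp)\otimes-$, and suppose that $\bar E\otimes_{\bar\cC}\bar X$ is acyclic. Then
\[
\bar E\otimes_{\bar\cC}\bar R\longrightarrow\bar E\otimes_{\bar\cC}\bar U^*\cong\Hom_{\bar\cC}(\bar U,\bar E)
\]
is a quasi-isomorphism. So the class of the augmentation $\epsilon\colon\bar U\to\bar E$ comes from a cycle in $\bar E\otimes_{\bar\cC}\bar R'\cong\Hom_{\bar\cC}((\bar R')^*,\bar E)$ for some $R'$. This says that $\epsilon$ is homotopic to a composite $\bar U\to(\bar R')^*\to\bar E$. Since $\epsilon$ is a quasi-isomorphism, $\bar E$ is a summand of the perfect complex $(\bar R')^*$ in the derived category. Hence $\pdim\bar E<\infty$, that is, $\fp\notin Z_c$.
\end{proof}

Suppose $\cB$ has coproducts. For $X$ as in the lemma and a complex $Y$ of projectives in $\cB$, define $X\otimes Y$ by $(X\otimes Y)(d)=X(d)\otimes Y$. This is a complex of projectives in $\cB^{\cC}$. For every lattice $M$ we have
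\begin{equation}\label{Eq:assoc}
M\otimes_{\cC}(X\otimes Y)\cong(M\otimes_{\cC}X)\otimes Y,
\end{equation}
since both sides are right exact in $M$ and agree on representables. Here $M\otimes_{\cC}X$ is a complex of projective $k$-modules.

\begin{Theorem}\label{Thm:regular}
Assume $k$ is a regular noetherian ring and $\cB$ has exact coproducts. Then $(\cC,\cB)$ has the lifting property if and only if $Z(\cC)\cap S(\cB)=\emptyset$.
\end{Theorem}

\begin{proof}
By Proposition \ref{Prop:sufficient} only necessity remains. Let $\fp\in Z_c\cap S(\cB)$. Choose $X$ as in Lemma \ref{Lem:test} and a Hom-acyclic complex $Y$ such that $F_{\fp}\otimes Y$ is not acyclic. Put $T=X\otimes Y$.

Over a regular ring every complex of projective modules is K-projective \cite{II09}, and so lies in $\cK$. In particular the acyclic complexes $X(d)$ are contractible, and hence so are the complexes $T(d)$. By \eqref{Eq:assoc} and Lemma \ref{Lem:support}(1), each $E_d\otimes_{\cC}T$ is Hom-acyclic. Thus $T$ is totally acyclic. On the other hand, $E_c\otimes_{\cC}T\cong(E_c\otimes_{\cC}X)\otimes Y$ is not acyclic, by Lemma \ref{Lem:support}(2) and the choice of $X$ and $Y$. So the lifting property fails by Proposition \ref{Prop:reform}.
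\end{proof}

Over a field, much less is needed of the coproducts.

\begin{Theorem}\label{Thm:field}
Assume $k$ is a field and $\cB$ has countable coproducts, not necessarily exact. Then $(\cC,\cB)$ has the lifting property if and only if either $\pdim E_c<\infty$ for all $c\in\cC$, or every Hom-acyclic complex in $\cB$ is acyclic.
\end{Theorem}

\begin{proof}
Sufficiency is Proposition \ref{Prop:sufficient}. Suppose $\pdim E_c=\infty$ and $Y$ is Hom-acyclic but not acyclic. Choose $X$ as in Lemma \ref{Lem:test} with countably generated terms, so that $T=X\otimes Y$ exists. A complex of vector spaces is homotopy equivalent to its homology. So by \eqref{Eq:assoc}, for each lattice $M$ the complex $M\otimes_{\cC}T$ is homotopy equivalent to a coproduct of shifts of $Y$, indexed by a basis of $H_*(M\otimes_{\cC}X)$. This coproduct is always Hom-acyclic. It is zero for $M=\cC(-,d)$, and it has a shift of $Y$ as a summand for $M=E_c$. Now apply Proposition \ref{Prop:reform}.
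\end{proof}

\subsection{Singular base rings}
If $k$ is not regular, the complexes $X(d)$ need not be contractible, and the argument above breaks down. We replace the explicit construction by a statement about thick subcategories.

Let $\cR$ be a small preadditive category. Call a bounded complex $L$ of right $\cR$-modules \emphbf{finite} if there is a quasi-isomorphism $U_L\to L$, where $U_L$ consists of finitely generated projectives and vanishes in sufficiently negative degrees.

\begin{Lemma}\label{Lem:separation}
Let $\cS$ be a set of finite complexes, and let $G$ be a finite complex which is not in the thick subcategory of the derived category generated by $\cS$. Then there is a complex $T$ of projective left $\cR$-modules such that $L\otimes_{\cR}T$ is acyclic for all $L\in\cS$, while $G\otimes_{\cR}T$ is not acyclic.
\end{Lemma}

\begin{proof}
Let $L$ be finite and let $T$ be a complex of projective left modules. The complex $\Hom_{\cR}(U_L^*,T)$ is the product totalization of the double complex $(U_L)_i\otimes_{\cR}T_j$. Its map to $L\otimes_{\cR}T$ is a quasi-isomorphism. Indeed, the cone is the product totalization of a double complex which vanishes for $i\ll0$ and is exact in the direction of $i$. Hence, in the homotopy category of projective left modules,
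\[
\Hom(U_L^*,T)\cong H_0(L\otimes_{\cR}T).
\]
In particular, $U_L^*$ is compact. The functor $U\mapsto U^*$ is exact and fully faithful, so $U_G^*$ is not in the thick subcategory generated by the $U_L^*$ with $L\in\cS$.

By \cite[Lemmas 1.7 and 2.2]{Nee92b}, $U_G^*$ is then not in the localizing subcategory generated by these objects, and there is a triangle $G'\to U_G^*\to T\to G'[1]$ with $G'$ in this subcategory and $T$ right orthogonal to it. Orthogonality says that $L\otimes_{\cR}T$ is acyclic for $L\in\cS$. The map $U_G^*\to T$ is nonzero, since otherwise $U_G^*$ would be a summand of $G'$. Hence $H_0(G\otimes_{\cR}T)\neq0$.
\end{proof}

For the rest of this subsection $k$ is noetherian, and $\Lambda$ is a $k$-algebra which is finitely generated as a $k$-module. We do not assume that $\Lambda$ is flat over $k$. Given a maximal ideal $\fm$, let $K$ be the Koszul complex on a finite generating set of $\fm$, let $J$ be the injective hull of $k/\fm$, and let $I$ be the injective right $\Lambda$-module $\Hom_k(\Lambda,J)$. The $k$-module $I$ is artinian. So $K\otimes\Lambda$ and $K\otimes I$ have homology of finite length, and they are finite complexes of right $\Lambda$-modules.

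\begin{Lemma}\label{Lem:koszul}
The following hold.
\begin{enumerate}
\item If $Y$ is a complex of projective left $\Lambda$-modules and $K\otimes I\otimes_{\Lambda}Y$ is acyclic, then $K\otimes Y$ is Hom-acyclic.
\item If $\fm\in N(\Lambda)$, then there is a complex $Y$ as in \textup{(1)} such that $K\otimes Y$ is not acyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $F$ be a free $k$-module and put $\widehat F=\Hom_k(J,J\otimes F)$. Since $J$ and $J\otimes F$ are injective, $\widehat F$ is flat, and
\[
M\otimes\widehat F\cong\Hom_k(\Hom_k(M,J),J\otimes F)
\]
for every finitely generated $k$-module $M$. If $\fm M=0$, then Matlis duality shows that the natural map $M\otimes F\to M\otimes\widehat F$ is bijective. The homology of $DK$ is annihilated by $\fm$, so $DK\otimes F\to DK\otimes\widehat F$ is a quasi-isomorphism. Its cone is a bounded acyclic complex of flat modules. It therefore stays acyclic under $\Lambda\otimes-$, and then under $\Hom_{\Lambda}(Y,-)$. Using $\Lambda\otimes\widehat F\cong\Hom_k(I,J\otimes F)$, we obtain
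\begin{align*}
\Hom_{\Lambda}(K\otimes Y,\Lambda\otimes F)&\cong\Hom_{\Lambda}(Y,DK\otimes\Lambda\otimes F)\\
&\simeq\Hom_{\Lambda}(Y,DK\otimes\Lambda\otimes\widehat F)\\
&\cong\Hom_k(K\otimes I\otimes_{\Lambda}Y,J\otimes F).
\end{align*}
The last complex is acyclic, and every projective $\Lambda$-module is a summand of some $\Lambda\otimes F$.

(2) By Lemma \ref{Lem:separation} it suffices to show that $K\otimes\Lambda$ is not in the thick subcategory generated by $K\otimes I$. Suppose it is. Since $K\otimes I$ is a bounded complex of injectives, there is an $n_0$ such that
\[
H^n(K\otimes\RHom_{\Lambda}(M,\Lambda))\cong H^n\RHom_{\Lambda}(M,K\otimes\Lambda)=0
\]
for all $n>n_0$ and all finitely generated right $\Lambda$-modules $M$. The $k$-modules $\Ext^n_{\Lambda}(M,\Lambda)$ are finitely generated. Applying Nakayama's lemma to the long exact Koszul sequences, one generator of $\fm$ at a time, gives $\Ext^n_{\Lambda}(M,\Lambda)_{\fm}=0$ for $n>n_0$. So $\Lambda_{\fm}$ has right self-injective dimension at most $n_0$, a contradiction.
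\end{proof}

\begin{Lemma}\label{Lem:SN}
If $k$ has finite Krull dimension, then $S(\Lambda\text{-}\Md)\subset N(\Lambda)$.
\end{Lemma}

\begin{proof}
Let $Y$ be Hom-acyclic, and write $(-)^+=\Hom_{\bZ}(-,\mathbb Q/\bZ)$. If $J'$ is an injective $k$-module, then $(J')^+$ is flat. Since $k$ has finite Krull dimension, flat $k$-modules have finite projective dimension \cite{Jen70,RG71}. Hence $\Hom_k(\Lambda,J')^+\cong\Lambda\otimes(J')^+$ has finite projective dimension over $\Lambda$, and
\[
(\Hom_k(\Lambda,J')\otimes_{\Lambda}Y)^+\cong\Hom_{\Lambda}(Y,\Lambda\otimes(J')^+)
\]
is acyclic. Every injective right $\Lambda$-module is a summand of some $\Hom_k(\Lambda,J')$. It follows that $M\otimes_{\Lambda}Y$ is acyclic for every right module $M$ of finite injective dimension.

If $\fp\notin N(\Lambda)$, this applies to $M=\Lambda_{\fp}$, because injective $\Lambda_{\fp}$-modules are injective over $\Lambda$. So $Y_{\fp}$ is acyclic, and $\kappa(\fp)\Lotimes Y\cong\kappa(\fp)\Lotimes Y_{\fp}=0$.
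\end{proof}

\begin{Theorem}\label{Thm:noether}
Assume $k$ has finite Krull dimension, and let $\cB=\Lambda\text{-}\Md$. The following are equivalent:
\begin{enumerate}
\item $Z(\cC)\cap N(\Lambda)=\emptyset$;
\item $Z(\cC)\cap S(\cB)=\emptyset$;
\item $(\cC,\cB)$ has the lifting property.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma \ref{Lem:SN} gives (1)$\implies$(2), and Proposition \ref{Prop:sufficient} gives (2)$\implies$(3). Suppose (1) fails. The sets $Z_c$ and $N(\Lambda)$ are closed under specialization, so some $Z_c\cap N(\Lambda)$ contains a maximal ideal $\fm$. Let $K$ and $I$ be as above, put $\kappa=k/\fm$, and write a bar for $\kappa\otimes-$.

The category $\cB^{\cC}$ is the category of left modules over $\cR=\cC\otimes\Lambda$. If $M$ is a lattice and $L$ is a finite complex of right $\Lambda$-modules, then $M\otimes L$ is a finite complex of right $\cR$-modules, resolved by $U_M\otimes U_L$. Put
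\[
G=E_c\otimes K\otimes\Lambda,\qquad
\cS=\{\,\cC(-,d)\otimes K\otimes\Lambda,\ E_d\otimes K\otimes I\mid d\in\cC\,\}.
\]
We claim that $G$ is not in the thick subcategory generated by $\cS$.

Choose $Y$ as in Lemma \ref{Lem:koszul}(2). The functor $-\otimes_{\Lambda}Y$ sends bounded acyclic complexes to acyclic complexes. Composing it with derived base change along $\cC\to\bar\cC$ gives an exact functor
\[
\Phi=\kappa\Lotimes(-\otimes_{\Lambda}Y)
\]
from the bounded derived category of right $\cR$-modules to the derived category of right $\bar\cC$-modules. Since a lattice $M$ takes projective values,
\[
\Phi(M\otimes L)\cong\bar M\otimes_{\kappa}\bigl(\kappa\Lotimes(L\otimes_{\Lambda}Y)\bigr).
\]
In particular $\Phi(E_d\otimes K\otimes I)=0$, and $\Phi(M\otimes K\otimes\Lambda)\cong\bar M\otimes_{\kappa}V$ with
\[
V=\kappa\Lotimes(K\otimes Y)\cong\bar K\otimes_{\kappa}(\kappa\Lotimes Y).
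\]
The complex $K$ lies in the thick subcategory generated by $\kappa$, and $K\otimes Y$ is not acyclic. Hence $\kappa\Lotimes Y\neq0$, and we may regard $V$ as a nonzero graded vector space.

If the claim were false, then $\bar E_c$ would be a summand of a shift of $\Phi(G)$, and so would lie in the thick subcategory generated by the objects $\bar\cC(-,d)\otimes_{\kappa}V$. These are direct sums of shifts of projective modules. We now use the ghost lemma, see \cite{Chr98}. A ghost is a morphism which is zero on homology. The objects $H$ for which there is an $n$ such that every composite of $n$ ghosts starting at $H$ vanishes form a thick subcategory. It contains all direct sums of shifts of projectives, and hence it contains $\bar E_c$. The connecting morphisms of a projective resolution,
\[
\bar E_c\to(\Omega\bar E_c)[1]\to(\Omega^2\bar E_c)[2]\to\cdots,
\]
are ghosts. The vanishing of the composite of the first $n$ of them means that $\Omega^{n-1}\bar E_c$ is projective. This contradicts $\fm\in Z_c$ and proves the claim.

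Let $T'$ be the complex provided by Lemma \ref{Lem:separation} for $G$ and $\cS$, and put $T=K\otimes T'$. For every $d$, the complexes $T(d)=K\otimes T'(d)$ and $K\otimes I\otimes_{\Lambda}(E_d\otimes_{\cC}T')$ are acyclic. So $E_d\otimes_{\cC}T$ is Hom-acyclic by Lemma \ref{Lem:koszul}(1), and $T$ is totally acyclic. But $E_c\otimes_{\cC}T\cong G\otimes_{\cR}T'$ is not acyclic. Hence (3) fails by Proposition \ref{Prop:reform}.
\end{proof}

\subsection{Conditions on one factor}
We return to an arbitrary commutative ring $k$, and we make no assumption on coproducts in $\cB$.

\begin{Theorem}\label{Thm:universal}
The following hold.
\begin{enumerate}
\item The pair $(\cC,\cB)$ has the lifting property for every $\cB$ if and only if $\pdim E_c<\infty$ for every $c\in\cC$.
\item The pair $(\cC,\cB)$ has the lifting property for every $\cC$ if and only if every Hom-acyclic complex in $\cB$ is acyclic.
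\end{enumerate}
\end{Theorem}

\begin{proof}
Both conditions are sufficient by Proposition \ref{Prop:sufficient}.

(1) Suppose $\pdim E_c=\infty$. By Lemma \ref{Lem:ideal} there is a prime $\fp\in Z_c$. The algebra $\Lambda=\kappa(\fp)[x,y]/(x,y)^2$ is not Gorenstein. By Theorem \ref{Thm:noether} over the field $\kappa(\fp)$ and Remark \ref{Rem:base}, the pair $(\cC,\Lambda\text{-}\Md)$ does not have the lifting property.

(2) Let $\cC$ be given by the quiver with vertices $s$ and $c_n$ for $n\in\bZ$, arrows $s\to c_0$ and $c_n\to c_{n+1}$, and all paths of length two as relations. Let $X$ be the complex with $X_n=\cC(c_n,-)$ and differentials induced by the arrows $c_{n-1}\to c_n$. Its terms satisfy $X_n(d)=\cC(c_n,d)$ and $E_d\otimes_{\cC}X_n=D\cC(d,c_n)$. It follows that $X(s)=0$, that $X(c_i)$ and $E_{c_i}\otimes_{\cC}X$ are shifts of $k\xrightarrow{1}k$, and that $E_s\otimes_{\cC}X=k$.

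Let $Y$ be Hom-acyclic. The complex $T=X\otimes Y$ exists without infinite coproducts in $\cB$, since $T_n=i_!Q$ with $Q_{c_i}=Y_{n-i}$ and $Q_s=0$. By \eqref{Eq:assoc}, all $T(d)$ and all $E_{c_i}\otimes_{\cC}T$ are contractible, and $E_s\otimes_{\cC}T\cong Y$. So $T$ is totally acyclic, and the lifting property for this one category $\cC$ forces $Y$ to be acyclic.
\end{proof}

\section{Application to tensor products of algebras}\label{Sec:tensor}

\subsection{Arbitrary modules}
We regard an algebra $\Lambda_1$ which is finitely generated projective over $k$ as a category with one object. The only module $E_c$ is then the right module $D\Lambda_1$.

\begin{Corollary}\label{Cor:tensor}
Let $k$ be a field, let $\Lambda_1$ be a finite-dimensional $k$-algebra, and let $\Lambda_2$ be a $k$-algebra. The following are equivalent:
\begin{enumerate}
\item the description \eqref{Eq:tensor} holds for all $\Lambda_1\otimes\Lambda_2$-modules;
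\item restriction from $\Lambda_1\otimes\Lambda_2$ to $\Lambda_1$ preserves Gorenstein projective modules;
\item $\idim{}_{\Lambda_1}\Lambda_1<\infty$, or every Hom-acyclic complex of left $\Lambda_2$-modules is acyclic.
\end{enumerate}
If $\Lambda_2$ is finite-dimensional, they are also equivalent to:
\begin{enumerate}[resume]
\item $\idim{}_{\Lambda_1}\Lambda_1<\infty$ or $\idim(\Lambda_2)_{\Lambda_2}<\infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
A module is Gorenstein $P$-projective exactly when its restriction to $\Lambda_1$ is Gorenstein projective \cite[Example 3.7]{Kva20}. So (1) is the lifting property, and it is equivalent to (2) by \cite[Proposition 3.19]{Kva20}. Since $\pdim D\Lambda_1=\idim{}_{\Lambda_1}\Lambda_1$, the remaining equivalences are Theorems \ref{Thm:field} and \ref{Thm:noether}.
\end{proof}

Over other base rings the lifting property can hold for a different reason at different primes.

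\begin{Example}\label{Ex:Z}
For $n\geq1$ let
\[
R_n=\bZ[x,y]/(x^2-nx,\ xy,\ y^2-ny).
\]
This ring is free of rank three over $k=\bZ$. Its fibre at a prime $p$ dividing $n$ is $\mathbb F_p[x,y]/(x,y)^2$, and all other fibres are products of fields. So both $Z(R_n)$ and $N(R_n)$ are the set of prime divisors of $n$. By Theorem \ref{Thm:noether}, the pair $(R_m,R_n\text{-}\Md)$ has the lifting property if and only if $m$ and $n$ are coprime.

In particular $(R_2,R_3\text{-}\Md)$ has the lifting property, although it satisfies neither (K1) nor (K2). For (K1), let $X$ be the complex of Lemma \ref{Lem:test} for $\cC=R_2$. Then $X\otimes R_3$ is an acyclic complex of projectives which does not remain acyclic under $\nu$, so its cycle objects are not all Gorenstein $P$-projective. Condition (K2) depends only on $R_3\text{-}\Md$, and it fails because $(R_3,R_3\text{-}\Md)$ does not have the lifting property.
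\end{Example}

\subsection{Finitely generated modules}
From now on $k$ is a field and all algebras are finite-dimensional. For a complex $X$ of finitely generated projective left $\Lambda$-modules we have $D(D\Lambda\otimes_{\Lambda}X)\cong X^*$. So $X$ is Hom-acyclic if and only if $X^*$ is acyclic, if and only if $D\Lambda\otimes_{\Lambda}X$ is acyclic.

The algebra $\Lambda$ is \emphbf{syzygy-finite} if, for some $n$, only finitely many indecomposable modules up to isomorphism occur as summands of $n$th syzygies of modules in $\Lambda\text{-}\md$. Monomial algebras are syzygy-finite on both sides \cite{ZH91}.

\begin{Lemma}\label{Lem:periodic}
If $\Lambda$ is syzygy-finite and does not have property \textup{(T)}, then there is a periodic acyclic complex of finitely generated projective left $\Lambda$-modules which is not totally acyclic.
\end{Lemma}

\begin{proof}
Let $X$ be an acyclic complex of finitely generated projectives which is not totally acyclic, and put $M_j=\Coker(X_{j+1}\to X_j)$. Then $\Omega M_j\cong M_{j+1}$ in the stable category, and $\Ext^1_{\Lambda}(M_t,\Lambda)\neq0$ for some $t$. Only finitely many indecomposables occur as summands of the $M_j$. So there is an $h$ such that each $M_j$ is the direct sum of a module of projective dimension at most $h$ and a module $N_j$ whose indecomposable summands all have infinite projective dimension.

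The syzygy of a module of infinite projective dimension has a summand of infinite projective dimension. Hence the number of indecomposable summands of $N_j$ is a nondecreasing function of $j$. The $N_j$ with $j\leq t-h$ therefore fall into finitely many isomorphism classes, and we can choose $a<b\leq t-h$ with $N_a\cong N_b$. Put $M=M_{a+h}$ and $r=b-a$. In the stable category,
\[
M\cong\Omega^hN_a\cong\Omega^hN_b\cong M_{b+h}\cong\Omega^rM.
\]
Thus the $r$th syzygy $M'$ in a minimal resolution of $M$ differs from $M$ only by projective summands, and the minimal resolution of $M'$ is periodic. Extend it to a periodic acyclic complex. This complex is not totally acyclic, because $\Ext^{1+t-a-h}_{\Lambda}(M',\Lambda)\cong\Ext^1_{\Lambda}(M_t,\Lambda)\neq0$.
\end{proof}

\begin{Theorem}\label{Thm:syzygy}
If $\Lambda_1$ or $\Lambda_2\op$ has property \textup{(T)}, then $(\Lambda_1,\Lambda_2\text{-}\md)$ has the lifting property. The converse holds if $\Lambda_1$ and $\Lambda_2\op$ are syzygy-finite.
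\end{Theorem}

\begin{proof}
Let $T$ be a totally acyclic complex in $(\Lambda_1\otimes\Lambda_2)\text{-}\md$. It restricts to an acyclic complex of finitely generated projective $\Lambda_1$-modules. If $\Lambda_1$ has property (T), then $D\Lambda_1\otimes_{\Lambda_1}T$ is acyclic, and Proposition \ref{Prop:reform} applies. If $\Lambda_2\op$ has property (T) and $Y$ is Hom-acyclic in $\Lambda_2\text{-}\md$, then $Y^*$ is totally acyclic. So $Y\cong Y^{**}$ is acyclic, and Proposition \ref{Prop:sufficient} applies.

Now suppose that both algebras are syzygy-finite and neither has property (T). Lemma \ref{Lem:periodic} gives periodic complexes $X$ over $\Lambda_1$ and $Y$ over $\Lambda_2$ such that $X$ and $Y^*$ are acyclic, while $D\Lambda_1\otimes_{\Lambda_1}X$ and $Y$ are not. Choose a common even period $r$, and regard $X$ and $Y$ as $\bZ/r\bZ$-graded complexes. Their tensor product is a $\bZ/r\bZ$-graded complex, and it defines a periodic complex $T$ of finitely generated projective $\Lambda_1\otimes\Lambda_2$-modules. By the K\"unneth formula, $X\otimes Y$ and $X^*\otimes Y^*$ are acyclic, whereas $(D\Lambda_1\otimes_{\Lambda_1}X)\otimes Y$ is not. So $T$ is totally acyclic and $D\Lambda_1\otimes_{\Lambda_1}T$ is not acyclic.
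\end{proof}

\begin{Example}
Let $\Lambda=k[x,y]/(x,y)^2$. The ranks in a minimal acyclic complex of finitely generated free $\Lambda$-modules satisfy $b_{n+1}=2b_n$ for all $n\in\bZ$, so they vanish. Hence $\Lambda$ has property (T). The description \eqref{Eq:tensor} for $\Lambda\otimes\Lambda$ is therefore correct for finitely generated modules, although by Corollary \ref{Cor:tensor} it is not correct for all modules.
\end{Example}

\subsection{A counterexample}
Let $\Gamma\neq k$ be a commutative local self-injective algebra with residue field $k$, and put
\[
A(\Gamma)=\begin{pmatrix}\Gamma&k\\0&k\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=1-e.
\]
For $A=A(\Gamma)$ we have isomorphisms of $\Gamma$-modules
\begin{equation}\label{Eq:corners}
Ae\cong\Gamma\cong e(DA),\qquad eA\cong\Gamma\oplus k\cong(DA)e.
\end{equation}
We use $A_1=A(\Gamma_1)$ and $A_2=A(\Gamma_2)$, where
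\[
\Gamma_1=k[x]/(x^2),\qquad\Gamma_2=k[x,y,z]/(xy,\ xz,\ yz,\ x^2-y^2,\ x^2-z^2).
\]
The algebra $\Gamma_2$ has dimension five, and the square of its maximal ideal is the one-dimensional socle. The algebra $A_1$ is that of \cite[Example 3.27]{Kva20}, and the case $\Gamma=\Gamma_1$ of part (1) below is proved there.

\begin{Theorem}\label{Thm:nogo}
The following hold.
\begin{enumerate}
\item For every $A=A(\Gamma)$, the pair $(A,A\op\text{-}\md)$ does not have the lifting property.
\item The pair $(A_1,A_2\op\text{-}\md)$ has the lifting property.
\end{enumerate}
Consequently, the lifting property of $(\Lambda_1,\Lambda_2\text{-}\md)$ is not equivalent to any statement of the form ``$\Lambda_1$ satisfies $\mathsf P$ or $\Lambda_2$ satisfies $\mathsf Q$''.
\end{Theorem}

\begin{proof}
(1) The algebra $\Gamma\otimes\Gamma$ is local and self-injective, and $\Gamma$ is an indecomposable nonprojective module over it. So $\Gamma$ is a cycle module of a nonzero minimal acyclic complex $W$ of finitely generated free $\Gamma$-bimodules. Since $\Gamma$ is projective and injective on either side, $W$ is contractible as a complex of left modules and as a complex of right modules. Hence $W\otimes_{\Gamma}k$ and $k\otimes_{\Gamma}W$ are acyclic. By minimality, $k\otimes_{\Gamma}W\otimes_{\Gamma}k$ is nonzero with zero differential.

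Consider the complex $T=Ae\otimes_{\Gamma}W\otimes_{\Gamma}eA$ of finitely generated projective $A$-bimodules. By \eqref{Eq:corners} we have isomorphisms of complexes of vector spaces
\[
T\cong W\oplus(W\otimes_{\Gamma}k),\qquad DA\otimes_AT\otimes_ADA\cong W\oplus(k\otimes_{\Gamma}W).
\]
So $T$ is totally acyclic. But $DA\otimes_AT$ has $k\otimes_{\Gamma}W\otimes_{\Gamma}k$ as a summand and is not acyclic.

(2) Let $T$ be a totally acyclic complex of finitely generated projective $A_1$-$A_2$-bimodules, and put $Y=DA_1\otimes_{A_1}T$. We must show that $Y$ is acyclic.

We first show that $\dim H_n(Y)$ does not depend on $n$. Let $L$ be the simple right $A_1$-module at $e$. We have $DA_1=D(A_1e)\oplus D(A_1f)$, and there are exact sequences of right modules
\begin{gather*}
0\to fA_1\to eA_1\to D(A_1e)\to0,\qquad 0\to fA_1\to D(A_1f)\to L\to0,\\
0\to L\to D(A_1e)\to L\to0.
\end{gather*}
Tensor them with the acyclic complex $T$. The first shows that $D(A_1e)\otimes_{A_1}T$ is acyclic. The second then gives $H_n(Y)\cong H_n(L\otimes_{A_1}T)$, and the third gives $H_n(L\otimes_{A_1}T)\cong H_{n-1}(L\otimes_{A_1}T)$.

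Next, $Y$ is a Hom-acyclic complex of finitely generated projective right $A_2$-modules. So $X=Y^*$ is acyclic. After removing a contractible summand from $Y$, we may assume that $X$ is minimal. Since $f\cdot\operatorname{rad}A_2=0$, the acyclic complex $fX$ has zero differential, and so it vanishes. Hence $X\cong A_2e\otimes_{\Gamma_2}X'$ for a minimal acyclic complex $X'$ of finitely generated free $\Gamma_2$-modules. By \eqref{Eq:corners},
\[
Y\cong\Hom_{\Gamma_2}(X',eA_2)\cong\Hom_{\Gamma_2}(X',\Gamma_2)\oplus\Hom_{\Gamma_2}(X',k).
\]
The first summand is acyclic and the second has zero differential. So the rank of $X'_n$ is $\dim H_{-n}(Y)$, which is a constant $b$.

Let $\fm$ be the maximal ideal of $\Gamma_2$, and let $M\subset X'_n$ be the module of cycles. It is generated by $b$ elements. By minimality $\fm M\subset\fm^2X'_n$, and the latter space has dimension $b$. Hence $\dim M\leq2b$. As $X'_n$ is an extension of two such modules, we get $5b\leq4b$. Thus $b=0$ and $Y$ is acyclic.

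Finally, suppose there were conditions $\mathsf P$ and $\mathsf Q$ as in the statement. By (1), $A_1$ does not satisfy $\mathsf P$ and $A_2\op$ does not satisfy $\mathsf Q$. This contradicts (2).
\end{proof}

In particular, the assumption on coproducts cannot be removed from Theorem \ref{Thm:field}, and syzygy-finiteness cannot be removed from Theorem \ref{Thm:syzygy}.

\end{document}
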